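# Limits to the phase resolution of single matter-wave interference patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the relative phase of a two-mode condensate of $N$ atoms can be inferred from its interference pattern. For a completely unknown phase, the mean-square error of a single shot is at least $(1.617-o(1))N^{-4/3}$. This holds for every input state, every estimator, and every readout that uses neither interactions nor feedback. An explicit estimator reaches $1.854\,N^{-4/3}$ from one ballistic image, which is below the optimum of the known one-body formula. We also show that on phase scales finer than $N^{-2/3}$ an image carries at most $1-\ln2$ nats of information. The number of images necessary and sufficient for a resolution of order $1/N$ is therefore asymptotically $\ln N/[3(1-\ln2)]$.

## I. Introduction

The simplest way to read out a split Bose-Einstein condensate is to switch off the trap and photograph the overlapping clouds [1]. No recombining beam splitter is needed, and the method works equally well at every value of the phase. It is therefore of interest to know how far entanglement can improve its resolution.

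Jääskeläinen, Zhang and Meystre [2] studied this question with the error-propagation formula $\Delta\theta^2=\langle J_y^2\rangle/\langle J_x\rangle^2$. They found a scaling close to $N^{-4/3}$ at the critical point of an attractive double well, and the Heisenberg scaling $N^{-2}$ for rotated ground states of a repulsive one. Chwedeńczuk et al. [3] later included the randomness of the atomic positions. For a fit of the one-body density, in the limit of many repetitions, they obtained per shot

$$\Delta\theta^2=\frac{\langle J_y^2\rangle}{\langle J_x\rangle^2}+\frac{\sqrt{1-V^2}}{NV^2},\tag{1}$$

where $V=2\langle J_x\rangle/N$ is the visibility. They reported the value $2N^{-4/3}$ for Gaussian states. The same exponent appears in error-propagation analyses of squeezed clocks [4] and of planar squeezing [5]. On the other hand, the Fisher information of the complete set of positions can be as large as $N^2$ [6]. With feedback, ordinary interferometers come close to the Heisenberg limit [7–9].

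These results concern particular states and estimators, or else local sensitivities. They leave open whether some other state, together with a full analysis of the correlations in the image, gives the Heisenberg resolution in one shot. We show that it does not, and we locate the true limit to within 15% in the variance. We then find how many images are required to go beyond it.

Section II defines the model. Section III A derives the lower bound, and Sec. III B constructs an estimator that nearly attains it. Section III C treats prior knowledge and repeated shots. Section IV contains a summary and open questions.

## II. Model

Let $|k\rangle$ be the state with $k$ atoms in the left mode and $N-k$ in the right one, so that $J_z=m=k-N/2$. After the phase is imprinted the state is

$$|\psi_\theta\rangle=\sum_{k=0}^Nc_ke^{-ik\theta}|k\rangle .$$

We call a readout *linear* if each atom $j$ undergoes a single-atom measurement fixed in advance. In terms of Pauli matrices, such a measurement has the form

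$$M_j(dx)=[1+\mathbf n(x)\cdot\boldsymbol\sigma]\,\mu_j(dx),\tag{2}$$

where $\mu_j$ is a probability measure, $|\mathbf n|\le1$ and $\int\mathbf n\,d\mu_j=0$. This covers expansion for any time in any potential, arbitrary networks of beam splitters, losses, and imperfect detectors. We take the outcome sets of different atoms to be disjoint, and write $\mu=N^{-1}\sum_j\mu_j$ and $M(f)=\int f\,(1+\mathbf n\cdot\boldsymbol\sigma)\,d\mu$.

The main example is the *ideal image*. In the far field the two modes share an envelope containing many fringes [3]. Only the position $\varphi\in[0,2\pi)$ of each atom within a fringe then matters, and the mode functions are

$$\langle\varphi|L\rangle=e^{i\varphi/2},\qquad\langle\varphi|R\rangle=e^{-i\varphi/2}.$$

Thus $\mathbf n=(\cos\varphi,\sin\varphi,0)$ and $d\mu=d\varphi/2\pi$. Integrals over positions always use this normalized measure.

An estimator $\hat\theta$ is any function of the $N$ outcomes. Its error is

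$$\Delta\theta^2=\overline{\big\langle|e^{i\hat\theta}-e^{i\theta}|^2\big\rangle},\tag{3}$$

where the bar denotes the average over $\theta$, uniform on the circle unless stated otherwise.

It is convenient to represent a single-atom state $\chi$ by the spinor-valued function $(1+\mathbf n\cdot\boldsymbol\sigma)^{1/2}\chi$ of the outcome. All functions of the outcomes then act by multiplication, so they commute with each other, as in the theory of joint measurements [10]. Let $\Pi$ project on the span of the states $|k\rangle$.

For a real one-body statistic $S=\sum_jf(x_j)$, the operator $\Pi S\Pi$ is the sum of $M(f)$ over the atoms. Expanding the squares gives, in any two-mode state,

$$\|(1-\Pi)S\psi\|^2=N\langle M(f^2)-M(f)^2\rangle+N\langle M(f)^{\otimes2}\rangle-\sum_j\langle M_j(f)^{\otimes2}\rangle.\tag{4}$$

This is at most $3N$ if $|f|\le1$. For identical detectors the last two terms cancel.

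Throughout, $\ell=N^{2/3}$, and $C,c$ denote positive absolute constants.

## III. Results

### A. Lower bound for every linear readout

**Result 1.** *Uniformly over all states, linear readouts and estimators,*

$$\Delta\theta^2\ge[2^{2/3}\zeta-o(1)]\,N^{-4/3},\tag{5}$$

*where $-\zeta=-1.01879\ldots$ is the first zero of $\mathrm{Ai}'$, so that $2^{2/3}\zeta=1.617\ldots$*

By linearity we may take the state pure and the estimator deterministic. We may also assume $|\mathbf n|=1$, because any measurement (2) is a coarse graining of one with this property.

As in the theory of dyne measurements [11], the error depends on one off-diagonal of the operator $w=e^{i\hat\theta}$. Put $a_k=\langle k+1|w|k\rangle$ and $\varepsilon_k^2=1-|a_k|^2$, with $a_{-1}=a_N=0$. Since $|w|=1$,

$$\big\|w|k\rangle-a_k|k+1\rangle\big\|=\big\|w^\dagger|k+1\rangle-a_k^*|k\rangle\big\|=\varepsilon_k.\tag{6}$$

The phase average gives $\Delta\theta^2=2-2\,\mathrm{Re}\sum_ka_kc_{k+1}^*c_k$. With $u_k=|c_k|$ and $u_{-1}=u_{N+1}=0$,

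$$\Delta\theta^2\ge\sum_k\big(u_k^2+u_{k+1}^2-2|a_k|u_ku_{k+1}\big)\ge\sum_k(u_{k+1}-u_k)^2+\sum_k\varepsilon_k^2u_ku_{k+1}.\tag{7}$$

The middle expression is also at least $\sum_k\varepsilon_k^2u_k^2$. The right-hand side is a kinetic energy plus a potential $\varepsilon_k^2$. We will show that the local average of this potential is at least $2|m|/N^2$, up to small corrections, in the range that matters.

*Coherent test states.* The numbers $a_k$ do not depend on the input state, so we can probe them with coherent states. Let $b_k=\binom Nkp^k(1-p)^{N-k}$ and $\Phi_\theta=\sum_k\sqrt{b_k}\,e^{-ik\theta}|k\rangle$. Its Bloch vector is $\mathbf r=(V\cos\theta,V\sin\theta,z)$, with $z=2p-1$ and $V^2=1-z^2$. The outcomes are independent, with density $P_\theta=1+\mathbf n\cdot\mathbf r$.

The Fisher information per atom is $I=\int(\partial_\theta P_\theta)^2/P_\theta\,d\mu$. Its phase average is an elementary integral:

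$$\bar I=\int\Big[1+zn_z-\sqrt{(1+zn_z)^2-V^2(1-n_z^2)}\Big]d\mu=1-\int|z+n_z|\,d\mu\le1-|z|.$$

Hence $\rho\equiv\bar I/V^2\le1/(1+|z|)$. A linear readout thus loses a fraction of the information that is of first order in the population imbalance.

To turn this into a bound on $\varepsilon_k$, let $f=\partial_\theta\ln P_\theta$, set to zero where $P_\theta=0$. Define

$$Z=\sum_jf(x_j),\qquad\Xi=-i(J_z-Nz/2)\Phi_\theta,\qquad\Lambda=\tfrac12Z\Phi_\theta-\Xi.$$

We have $\|Z\Phi_\theta\|^2=NI$ and $\|\Xi\|^2=NV^2/4$. The derivative $\partial_\theta\langle w\rangle$ equals both $\langle wZ\rangle$ and $\langle\Xi|w\Phi_\theta\rangle+\langle w^\dagger\Phi_\theta|\Xi\rangle$. Subtracting the two expressions gives

$$\langle\Lambda|w\Phi_\theta\rangle+\langle w^\dagger\Phi_\theta|\Lambda\rangle=0.\tag{8}$$

Since $Z$ is a one-body statistic with zero mean, $\frac12\Pi Z\Phi_\theta=G\,\Xi$ for some number $G$. The Pauli algebra gives

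$$V^2G=I+i\int f\,(z+n_z-zP_\theta)\,d\mu.$$

For each outcome the last integrand is bounded, and it is odd in $\theta$ about the azimuth of $\mathbf n$. Therefore

$$\bar G=\rho,\qquad\overline{\|\Lambda\|^2}=NV^2(1-\rho)/4.$$

Now write $w=A+(w-A)$, where $A=\sum_ka_k|k+1\rangle\langle k|$. We have $\langle\Phi_\theta|A|\Phi_\theta\rangle=\gamma e^{i\theta}$, with

$$\gamma=\sum_k\sqrt{b_kb_{k+1}}\,a_k.$$

Multiply Eq. (8) by $e^{-i\theta}$ and average over $\theta$. The terms containing $A$ contribute $i(\rho-1)\gamma$. By Eq. (6), the mean squared norms of $(w-A)\Phi_\theta$ and $(w-A)^\dagger\Phi_\theta$ are $\sum b_k\varepsilon_k^2$ and $\sum b_{k+1}\varepsilon_k^2$. The Cauchy-Schwarz inequality then yields

$$\sum_k\frac{b_k+b_{k+1}}2\,\varepsilon_k^2\ge|\gamma|^2\,\frac{1-\rho}{NV^2}\ge\frac{|\gamma|^2}{N}\,\frac{|z|}{1+|z|}.\tag{9}$$

*Phases of the matrix elements.* Rapidly varying phases of $a_k$ could make $\gamma$ small, and a suitable input state could compensate for them. We now exclude this possibility. Let $\kappa$ be the largest in modulus of the three numbers

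$$\langle L|M(n_i)|R\rangle=\int n_i(n_x-in_y)\,d\mu,\qquad i=x,y,z.$$

Suppose first that $|\kappa|<N^{-2/5}$. Then $\int n_z^2\,d\mu\ge1/2$ for large $N$. For $S=\sum_jn_z(x_j)$, the means $s_k=\langle k|S|k\rangle$ obey $s_{k+1}-s_k\ge1$. By Eq. (4), the variance of $S$ in any state $|k\rangle$ is at most $3N+|\kappa|^2(N+1)^2/2\le N^{6/5}$. Since $S$ and $w$ commute,

$$(s_k-s_{k+1})a_k=\langle k+1|(S-s_{k+1})w|k\rangle-\langle k+1|w(S-s_k)|k\rangle.$$

By Eq. (6), each term on the right has modulus at most $\varepsilon_kN^{3/5}$. Thus $\varepsilon_k^2\ge N^{-6/5}/5$ for all $k$. It follows that $\Delta\theta^2\ge N^{-6/5}/5$, which is stronger than Eq. (5).

Suppose now that $|\kappa|\ge N^{-2/5}$, and let $S=\sum_jn_i(x_j)$ be the corresponding statistic. With $\lambda_k=\sqrt{(k+1)(N-k)}$,

$$S|k\rangle=\kappa\lambda_k|k+1\rangle+\kappa^*\lambda_{k-1}|k-1\rangle+s_k|k\rangle+\eta_k,$$

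where $\Pi\eta_k=0$ and $\|\eta_k\|^2\le3N$. Define

$$\mathcal J_k=\lambda_k\big(\kappa^*a_k-\kappa\langle k|w|k+1\rangle\big).$$

The identity $\langle k|[w,S]|k\rangle=0$ and Eq. (6) give

$$|\mathcal J_k-\mathcal J_{k-1}|\le\sqrt{3N}\,(\varepsilon_k+\varepsilon_{k-1}),\qquad|\langle k|w|k+1\rangle|\le\varepsilon_{k-1}.\tag{10}$$

Divide the range $N^{0.6}\le k\le N-N^{0.6}$ into blocks $B$ of length $L=\lceil N^{0.51}\rceil$. The remaining indices form two end regions, each shorter than $2N^{0.6}$. Fix $R>0$, and set $t_k=(k-N/2)/\ell$ and $U_R(t)=\min(2|t|,R)$. We claim that, uniformly in the block,

$$\frac{\ell^2}{L}\sum_{k\in B}\varepsilon_k^2\ge\max_{k\in B}U_R(t_k)-o(1).\tag{11}$$

There is nothing to prove if the left side exceeds $R$. Otherwise $\varepsilon_k=o(1)$ throughout $B$, and $\sum_B\varepsilon_k\le\sqrt R\,L/\ell$. By Eq. (10), $\mathcal J_k$ then varies across $B$ by $O(LN^{-1/6})=o(N^{0.35})$. In contrast, $|\kappa|\lambda_k\ge cN^{0.4}$, and $\lambda_k$ is constant on $B$ up to a factor $1+o(1)$. Apart possibly from the first one, all the $a_k$ in $B$ are therefore within $o(1)$ of a single number of modulus one.

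Take $Np$ in $B$, at least $N^{0.505}$ away from its ends. The binomial weight outside the interior of $B$ is $O(e^{-N^{0.01}})$, and $b_{k+1}/b_k=1+o(1)$ on $B$. Hence $|\gamma|=1-o(1)$.

Finally, integrate Eq. (9) over these values of $p$, which fill an interval of length $(1-o(1))L/N$. Using $\int_0^1b_k\,dp=1/(N+1)$ and $|z|/N=2|t|/\ell^2$ at $t=(Np-N/2)/\ell$, we obtain Eq. (11).

*Continuum limit.* We may assume $\Delta\theta^2\le2/\ell^2$, so the kinetic term $\mathcal K=\sum(u_{k+1}-u_k)^2$ is at most $2/\ell^2$. Let $u_B$ be the minimum of $u_k$ over $B$ and the next index. Summing differences gives

$$\sum_B\sum_{k\in B}(u_k-u_B)^2\le L^2\mathcal K=o(1).$$

Since $u_{-1}=u_{N+1}=0$, the end regions carry a weight $O(N^{1.2}\mathcal K)=o(1)$. Equations (7) and (11) now give

$$\ell^2\Delta\theta^2\ge\ell^2\mathcal K+\sum_kU_R(t_k)u_k^2-o(1).$$

Let $F$ interpolate the values $F(t_k)=\sqrt\ell\,u_k$ linearly, and vanish outside their range. Then $\int F^2dt=1+o(1)$, and the right side equals $\int(F'^2+U_RF^2)\,dt-o(1)$. It is therefore at least $E_R-o(1)$, where $E_R$ is the bottom of the spectrum of $-d^2/dt^2+U_R$.

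As $R\to\infty$, approximate minimizers have bounded kinetic energy and uniformly small tails, so a subsequence converges in $L^2$. Hence $E_R$ tends to the ground-state energy of $-d^2/dt^2+2|t|$. The ground state is $\mathrm{Ai}(2^{1/3}|t|-\zeta)$, with energy $2^{2/3}\zeta$. This proves Result 1.

### B. Resolution of a single image

We first note the best value allowed by Eq. (1). Its first term is at least $1/(4\langle J_z^2\rangle)$, and $1-V^2\ge4\langle J_z^2\rangle/N^2-2/N$. Minimizing over $\langle J_z^2\rangle$ shows that no state takes Eq. (1) below $(3\cdot2^{-2/3}-o(1))N^{-4/3}\approx1.890\,N^{-4/3}$. Correlations between the atoms allow one to do better, even in one shot.

**Result 2.** *There are a state and an estimator for which one ideal image gives, at every value of $\theta$,*

$$\Delta\theta^2\le\Big[2^{-2/3}\Big(3-\frac8{141}\Big)+o(1)\Big]N^{-4/3}\approx1.854\,N^{-4/3}.\tag{12}$$

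*The state.* Put $\tau=(2/N)^{1/3}$. Let $\Omega_0$ be the coherent state along $x$, and let $\Omega_\alpha=e^{i\alpha J_y}\Omega_0$. We take the Gaussian phase-squeezed state

$$\psi=\mathcal N^{-1/2}e^{-\tau^2J_y^2}\Omega_0=\mathcal N^{-1/2}\int d\alpha\,\frac{e^{-\alpha^2/4\tau^2}}{2\sqrt\pi\,\tau}\,\Omega_\alpha.\tag{13}$$

The binomial distribution of $J_y$ in $\Omega_0$ is flat on the scale $1/\tau\ll\sqrt N$. Hence $\mathcal N\ge cN^{-1/6}$ and $\langle J_y^2\rangle=(1+o(1))/4\tau^2$.

Expectation values in $\psi$ are double integrals over $\alpha$ and $\alpha'$. Put $\bar\alpha=(\alpha+\alpha')/2$ and $\delta=\alpha-\alpha'$. Then $\bar\alpha$ is Gaussian with variance $\tau^2$, and $\delta$ has the independent weight $e^{-\delta^2/8\tau^2}\cos^N(\delta/2)$. For given $\bar\alpha$ and $\delta$, the positions behave formally as independent variables with the complex density

$$\varpi(\varphi)=1+\frac{\cos\bar\alpha}{\cos(\delta/2)}\cos\varphi+i\tan(\delta/2)\sin\varphi.\tag{14}$$

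The mean of $N\delta^2$ tends to 4. The regions $|\bar\alpha|>\tau\ln N$ and $|\delta|>N^{-1/2}\ln N$ contribute less than any power of $1/N$ to the moments used below. In particular $V=e^{-\tau^2/2}[1+O(1/N)]$, so $\sqrt{1-V^2}=\tau(1+o(1))$.

*The estimator.* Define $a=1/(1+\sqrt{1-V^2})$ and

$$f=\frac{\sin\varphi}{1+V\cos\varphi},\qquad h=\frac{\tau^4}{4(1+V\cos\varphi)^2},\qquad g=\frac{h\sin\varphi}\tau.$$

Let $S(\vartheta)$, $X(\vartheta)$ and $Y(\vartheta)+\frac12$ be the sums over the atoms of $f$, $g$ and $h$, evaluated at $\varphi_j-\vartheta$. Starting from $\theta_1=\arg\sum_je^{i\varphi_j}$, we set

$$\hat\theta=\theta_1+\frac{S(\theta_1)}{NVa}-\frac{128}{141}\,\frac{X(\theta_1)Y(\theta_1)}{N\tau}.\tag{15}$$

The second term is one Newton step of the density fit. The third is built from the few atoms in the dark fringes. The estimator shifts with the pattern, so it suffices to consider $\theta=0$.

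Near the dark fringe write $\varphi=\pi+\tau u$. Then

$$\tau f\to-\frac{2u}{1+u^2},\qquad h\to\frac1{(1+u^2)^2},\qquad g\to-\frac u{(1+u^2)^2}.$$

On the whole period, the functions involved are bounded by $C(1+|u|)^{-r}$, with the following exponents:

| Function | $r$ |
|---|---|
| $\tau f$ | 1 |
| $\tau^2f'$ | 2 |
| $\tau^3f''$, $g$ | 3 |
| $h$, $\tau g'$, $\tau h'$ | 4 |

*Removing the preliminary estimate.* Let $\mathcal R$ be the difference between Eq. (15) and the same expression with $\theta_1$ replaced by zero. We first bound $\mathcal R$ in a product state $\Omega_\alpha$ with $|\alpha|\le\tau\ln N$. The symbol $\tilde O$ denotes a bound on every fixed moment, up to powers of $\ln N$.

The mean number of atoms in $du$ is at most $C(\ln N)^2(1+u^2)\,du$. By Bernstein's inequality, the sum of a function with $r\ge2$ deviates from its mean by $\tilde O(1)$. For $r\ge3$ the sum of its absolute values is itself $\tilde O(1)$. Also $\theta_1=\tilde O(N^{-1/2})$. The event $|\theta_1|>\tau$ has probability $O(e^{-cN^{1/3}})$ and can be ignored, because $\mathcal R$ is polynomially bounded.

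Taylor expansion now leaves three contributions:

1. The term $\theta_1[1-\sum_jf'(\varphi_j)/NVa]$. The bracket has mean $1-\cos\alpha/V=\tilde O(\tau^2)$ and fluctuations $\tilde O(1/N\tau^2)$, so this term is $\tilde O(N^{-5/6})$.
2. The second-order remainder of $S$, which is $\tilde O(\theta_1^2/N\tau^3)=\tilde O(N^{-1})$.
3. The change of the last term of Eq. (15), which is $\tilde O(\theta_1/N\tau^2)=\tilde O(N^{-5/6})$.

The triangle inequality applied to Eq. (13) gives $\|\mathcal R\psi\|=\tilde O(N^{1/12-5/6})=o(N^{-2/3})$. Only the moments of $S$, $X$ and $Y$ at $\vartheta=0$ remain to be computed.

*The moments.* Direct integration gives $M(f)=a\sigma_y$ and $\langle M(f^2)\rangle=a$. By Eq. (4),

$$\tau^2\langle S^2\rangle=\tau^2\big[N(a-a^2)+4a^2\langle J_y^2\rangle\big]\to3.\tag{16}$$

For the other moments, put $[F]=N\int F\varpi$, and let $x=\bar\alpha/\tau$, a standard normal variable. Dominated convergence in Eq. (14) gives

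$$[F]\simeq\frac1{2\pi}\int F\,(u^2+x^2)\,du\quad(F\text{ even},\ r\ge4),$$

$$[F]\simeq-\frac{i\delta}{2\pi\tau}\int F\,u\,du\quad(F\text{ odd},\ r\ge3).$$

The odd brackets are of order $N^{-1/6}$, whereas $[\tau f]\simeq i\tau N\delta/2$ is of order $N^{1/6}$. A joint cumulant of the sums equals the bracket of the product of the functions, up to terms containing an extra factor $1/N$, which are negligible here. The formal mean of $Y$ is $\bar Y=[h]-\frac12\simeq(x^2-1)/4$.

For odd $F$, averaging over $\delta$ gives

$$[\tau fF]+[\tau f][F]\to\frac{1-x^2}\pi\int\frac{Fu}{1+u^2}\,du.$$

In the cumulant expansion of $\tau\langle SXY\rangle$, this combination occurs once with $F=gh$, where it averages to zero over $x$. It occurs once more with $F=g$, where it equals $(x^2-1)/8$ and multiplies $\bar Y$. The only other term, $[\tau fh][g]$, tends to zero. Thus

$$\tau\langle SXY\rangle\to\mathbb E\,\frac{(x^2-1)^2}{32}=\frac1{16}.\tag{17}$$

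The even brackets are beta integrals:

$$[g^2]\simeq\frac{1+x^2}{32},\quad[h^2]\simeq\frac{1+5x^2}{32},\quad[g^2h]\simeq\frac{3+7x^2}{512},\quad[g^2h^2]\simeq\frac{9+33x^2}{4096}.$$

They give

$$\langle X^2Y^2\rangle\to\mathbb E\big\{[g^2h^2]+2[g^2h]\bar Y+[g^2][h^2]+[g^2]\bar Y^2\big\}=\frac{21+28+44+48}{2048}=\frac{141}{2048}.\tag{18}$$

Since $Va\to1$, Eqs. (15)–(18) yield $(N\tau)^2\langle\hat\theta^2\rangle\to3-8/141$. This proves Result 2.

### C. Prior knowledge and repeated images

We now allow $\nu$ ideal images of $N$ atoms each. The state used in each shot may depend on all previous images.

**Result 3.** *Let $2/3<\beta\le1$ and*

$$\nu_*=\frac{\beta-2/3}{1-\ln2}\,\ln N.\tag{19}$$

*(a) For any fixed $D$, finding a uniformly distributed phase to within $DN^{-\beta}$, with probability tending to one, requires $\nu\ge(1-o(1))\nu_*$.*

*(b) For every $\epsilon>0$ there is a $D$ for which $(1+\epsilon)\nu_*$ images suffice, without feedback.*

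*(c) If the phase is uniform on a known interval of length $W_0$, a single image has $\Delta\theta\ge c\min(W_0,N^{-2/3})$.*

The physical reason is that an image also measures $|J_z|$, to an accuracy $\ell$. On finer phase scales, only one fringe remains, formed by the components with imbalance near $m$ and near $-m$.

*The image measures the imbalance.* Let $v_m(\varphi_1,\dots,\varphi_N)$ be the wave function of the Fock state with $J_z=m$. A common shift of all positions by $\vartheta$ multiplies it by $e^{im\vartheta}$, and $v_{-m}=v_m^*$. We call a function of the positions *invariant* if such shifts leave it unchanged. For an invariant $F$, the integral $\int Fv_m^*v_{m'}$ vanishes unless $m=m'$.

We construct an invariant statistic $T\ge0$ such that

$$\int|v_m|^2\,(T-|m|)^2\le C\ell^2\quad\text{for all }m.\tag{20}$$

The first step is a reduction to independent atoms. Let $\Phi_\theta$ be the coherent state of Sec. III A with $z=2m/N$, and let $\mathbb E$ denote expectation in it at $\theta=0$. For invariant $F\ge0$ we claim

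$$\int|v_m|^2F\le C\,(\mathbb EF^2)^{1/2}.\tag{21}$$

This is immediate for $|m|=N/2$. Otherwise $v_m$ is a Fourier component of $\Phi_\theta$, whose weight is $b_k\ge c/(V\sqrt N)$ by Stirling's formula. Hence

$$\int|v_m|^2F\le\frac1{b_k}\iint\frac{d\theta\,d\theta'}{4\pi^2}\int F|\Phi_\theta||\Phi_{\theta'}|\le\frac{(\mathbb EF^2)^{1/2}}{b_k}\int\frac{d\theta}{2\pi}\,\mathcal B_\theta^{N/2},$$

where $\mathcal B_\theta=\int\sqrt{P_0P_\theta}$ and we used the Cauchy-Schwarz inequality twice. Because $P_\theta\le2$,

$$1-\mathcal B_\theta\ge\tfrac1{16}\int(P_0-P_\theta)^2=\tfrac18V^2\sin^2(\theta/2).$$

The integral over $\theta$ is thus at most $C/(V\sqrt N)$, which proves Eq. (21).

To define $T$, let $\xi$ be the average of $2e^{i\varphi_j}$ over the first $\lfloor N/2\rfloor$ atoms, and let $\vartheta=\arg\xi$. Among the other $N'$ atoms, count the number $K$ that lie within $y=N^{-1/3}$ of $\vartheta+\pi$. Set

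$$T=\frac N2\sqrt{\hat d\,(2-\hat d\,)},\qquad\hat d=\min\Big(1,\frac{\pi K}{N'y}\Big).$$

For independent atoms, $\|\xi-V\|_4\le CN^{-1/2}$, where $\|\cdot\|_4$ is the $L^4$ norm. Given $\xi$, the count is binomial with mean $N'yd/\pi$, where $d=1-V\cos\vartheta\,\sin y/y$.

Every binomial variable obeys $\|\sqrt K-\sqrt{\mathbb EK}\|_4\le C$. For $\mathbb EK\ge1$ this follows from its fourth central moment, and for $\mathbb EK<1$ from its second moment. The fluctuation of $\sqrt{\pi K/N'y}$ about $\sqrt d$ is therefore at most $C/\sqrt{Ny}=Cy$.

Next, $V|e^{i\vartheta}-1|\le2|\xi-V|$ implies

$$0\le d-(1-V)\le y^2/6+2\min\big(|\xi-V|^2/V,\ |\xi-V|\big).$$

Treating $V\ge1/2$ and $V<1/2$ separately gives $|\sqrt d-\sqrt{1-V}|\le C(y+|\xi-V|)$. Altogether $\|\hat d^{1/2}-\sqrt{1-V}\|_4\le Cy$.

The function $s\sqrt{2-s^2}$ is Lipschitz on $[0,1]$ and equals $|z|$ at $s=\sqrt{1-V}$. Hence $\big\|T-|m|\big\|_4\le CNy=C\ell$, and Eq. (21) gives Eq. (20).

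*Information in one image.* Let $\mathcal P_\theta$ be the joint density of the positions. We show that for any state and any phase interval of length $W\le1/\ell$, there is a probability density $Q$ such that

$$\int\mathcal P_\theta\ln\frac{\mathcal P_\theta}Q\le1-\ln2+C\sqrt{W\ell}\tag{22}$$

throughout the interval. By joint convexity of the relative entropy, it suffices to treat pure states. We take the interval to be $[0,W]$.

Write the wave function as $\Psi_\theta=\sum_mc_me^{-im\theta}v_m=\Psi_\theta^++\Psi_\theta^-$, separating $m\ge0$ from $m<0$. By Eq. (20), the $\theta$ derivative of $e^{\pm iT\theta}\Psi_\theta^\pm$ has norm at most $C\ell$. Integrating it gives, for any $s>0$,

$$\Big\|\sup_{0\le\theta\le s}\big|\Psi_\theta^\pm-e^{\mp iT\theta}\Psi_0^\pm\big|\Big\|\le C\ell s.\tag{23}$$

Put $T_0=\sqrt{\ell/W}$, $\mathcal A=\{T>T_0\}$ and $q_\theta=|\Psi_\theta^+|^2+|\Psi_\theta^-|^2$. Let $Q_*$ be the supremum over the interval of $q_\theta$ on $\mathcal A$, and of $\mathcal P_\theta$ on its complement. Since $\mathcal A$ is invariant, $\int_{\mathcal A}q_0+\int_{\mathcal A^c}\mathcal P_0=1$. Equation (23) then gives

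$$\int Q_*\le1+C(W\ell+WT_0)\le1+C\sqrt{W\ell}.$$

With $Q=Q_*/\int Q_*$, the left side of Eq. (22) is at most

$$C\sqrt{W\ell}+\int_{\mathcal A}H(\Psi_\theta^+,\Psi_\theta^-),\qquad H(a,b)=|a+b|^2\ln\frac{|a+b|^2}{|a|^2+|b|^2}.$$

A common shift of the positions by an invariant amount preserves both the measure and $\mathcal A$. We may therefore replace $\theta$ in the last integral by $\pi t/T$ and average over $0\le t\le1$.

The function $H$ is continuously differentiable and homogeneous of degree two, so its gradient is at most $C(|a|+|b|)$. By Eq. (23) with $s=\pi/T_0$, replacing its arguments by $e^{\mp i\pi t}\Psi_0^\pm$ costs at most $C\ell/T_0=C\sqrt{W\ell}$. The average over $t$ then equals $q_0$ times

$$\int\frac{d\alpha}{2\pi}\,(1+v\cos\alpha)\ln(1+v\cos\alpha)\le1-\ln2,\tag{24}$$

where $v=2|\Psi_0^+\Psi_0^-|/q_0\le1$. The inequality holds because the integral is even and convex in $v$, with the value $1-\ln2$ at $v=1$. This proves Eq. (22).

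*Necessity.* Divide the prior range into equal cells of length $W\le1/\ell$, and reveal the cell containing $\theta$. By Eq. (22) and the chain rule, $\nu$ images supply a mutual information of at most $\nu(1-\ln2+C\sqrt{W\ell})$, even if the states are chosen adaptively. By Fano's inequality [12], the probability $P_s$ of an error at most $\delta_0$ obeys

$$P_s\ln\frac W{2\delta_0}\le\ln2+\nu\big(1-\ln2+C\sqrt{W\ell}\big).\tag{25}$$

Taking $W\ell$ to be an arbitrarily small constant and $\delta_0=DN^{-\beta}$ proves (a).

For (c), take $\nu=1$ and $W$ within a factor two of $\min(W_0,1/\ell)$. If $\delta_0$ is a sufficiently small constant times $W$, Eq. (25) gives $P_s\le1/2$, and the claim follows.

*Sufficiency.* One image taken as in Sec. III B confines $\theta$ to an interval of length $2N^{-2/3}\ln N$, with probability tending to one. For the other shots we use random multiples of the phase, an idea introduced for quantum algorithms by Svore, Hastings and Freedman [13].

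In shot $s$, prepare the state $(v_{m_s}+v_{-m_s})/\sqrt2$. Here $m_s$ is drawn uniformly from the $M_0=\lfloor N^\beta/2\rfloor$ smallest positive eigenvalues of $J_z$. From the image compute $\alpha_s=\arg v_{m_s}^2$. This angle is uniform under $|v_{m_s}|^2$, because a common shift by $\vartheta$ adds $2m_s\vartheta$ to it. Its actual density is therefore $1+\cos(\alpha_s-2m_s\theta)$.

Fix $\epsilon'>0$. On a grid of spacing $\Delta_0/M_0$ covering the interval, we maximize

$$\mathcal L(\theta')=\prod_{s=1}^\nu\big[1+v\cos(\alpha_s-2m_s\theta')\big].$$

Choose the constant $v<1$ close to one, and then $\Delta_0$ small. At the grid point nearest to $\theta$, the logarithm of each factor is bounded, and by Eq. (24) and continuity its mean is at least $1-\ln2-\epsilon'$. Thus $\ln\mathcal L\ge\nu(1-\ln2-2\epsilon')$ at that point, with probability tending to one.

At a grid point with $|\theta'-\theta|>DN^{-\beta}$, each factor has mean

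$$1+\frac v2\,\mathbb E\cos[2m_s(\theta'-\theta)]\le1+\frac1{2M_0|\sin(\theta'-\theta)|}\le1+\epsilon',$$

provided $D$ is large. The grid has $O(N^{\beta-2/3}\ln N)$ points. By Markov's inequality and a union bound, the probability that any distant point reaches the same threshold is

$$O\big(N^{\beta-2/3}\ln N\big)\,e^{-\nu(1-\ln2-3\epsilon')}.$$

For small $\epsilon'$ this vanishes when $\nu\ge(1+\epsilon)\nu_*-2$, which proves (b).

## IV. Conclusion and outlook

For a completely unknown phase, the smallest mean-square error of a single ideal image lies asymptotically between $1.617\,N^{-4/3}$ and $1.854\,N^{-4/3}$. The lower bound applies to every linear readout. In rms error, ballistic expansion is therefore within about 7% of the best measurement that avoids interactions and feedback.

The exponent $4/3$, met in Ref. [2] as a property of one ground state, is thus the optimum over all states. The $N^{-2}$ figure of that work cannot be the error of a single image, unless the phase is already known to order $1/N$. A resolution of order $1/N$ is recovered with about $1.086\ln N$ images, which use of order $N\ln N$ atoms in total, and asymptotically no fewer images will do.

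We have not determined the exact constant between 1.617 and 1.854, and the estimator (15) is not claimed to be optimal. The two constructions assume ideal detection and a known atom number, and we have not studied the preparation of their input states. Extending them to finite imaging resolution is the natural next step.
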